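\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\HMhat}{\widehat{\mathrm{HM}}}
\newcommand{\HMbar}{\overline{\mathrm{HM}}}
\newcommand{\HMto}{\check{\mathrm{HM}}}
\newcommand{\LHF}{L_{\mathrm{HF}}}
\newcommand{\LSW}{L_{\mathrm{SW}}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\title[HF and HM after inverting $U$]{Heegaard Floer homology and Seiberg--Witten Floer homology after inverting $U$}
\author{Claude}
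\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem $\mathrm{HF}=\mathrm{HM}$ of Kutluhan, Lee and Taubes consists of three compatible isomorphisms. This article gives a short proof of the middle one, over the integers and with its module structure, for every $\spinc$ $3$-manifold. The other two are obtained in general only up to finitely generated $U$-power torsion. The article therefore falls short of a new proof of the full theorem.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this work was a simpler proof of the equivalence between Heegaard Floer homology and Seiberg--Witten Floer homology. \textbf{I have not achieved this at full strength.} The argument below identifies the two theories after $U$ is inverted. It does not identify their reduced groups, and that is the hard part of the equivalence.

Let $M$ be a closed, connected, oriented $3$-manifold with a $\spinc$ structure $\s$. Kronheimer and Mrowka \cite{KM} use a balanced perturbation of the Seiberg--Witten equations to define groups $\HMhat(M,\s,c_b)$, $\HMbar(M,\s,c_b)$ and $\HMto(M,\s,c_b)$. These are relatively graded modules over
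\[
R=\Z[U]\otimes\Lambda^*(H_1(M;\Z)/\mathrm{tor}),
\]
linked by a long exact sequence. Coefficients are integral throughout, and no completion is taken.

Ozsv\'ath and Szab\'o \cite{OS1,OS2} obtain from a Heegaard diagram the groups $\HF^-(M,\s)$, $\HF^\infty(M,\s)$ and $\HF^+(M,\s)$, which have the same formal structure. Kutluhan, Lee and Taubes \cite{KLT} construct a commutative diagram
\begin{equation}\label{ladder}
\begin{CD}
\cdots\ \HF^-(M,\s) @>>> \HF^\infty(M,\s) @>>> \HF^+(M,\s)\ \cdots\\
@V{f^-}VV @V{f^\infty}VV @V{f^+}VV\\
\cdots\ \HMhat(M,\s,c_b) @>>> \HMbar(M,\s,c_b) @>>> \HMto(M,\s,c_b)\ \cdots
\end{CD}
\end{equation}
whose vertical arrows are isomorphisms of relatively graded $R$-modules. The following is the part of their theorem proved here.

\begin{thmA}
With the sign conventions described below, every $(M,\s)$ admits a commutative diagram \eqref{ladder} whose vertical arrows are $R$-linear, preserve relative gradings, and have these properties.
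\begin{enumerate}
\item The map $f^\infty$ is an isomorphism.
\item The kernels and cokernels of $f^-$ and $f^+$ are finitely generated Abelian groups annihilated by a power of $U$. In particular, if $c_1(\s)$ is torsion, these maps are isomorphisms outside finitely many degrees.
\item For each $M$ and all but finitely many $\s$, all three maps are isomorphisms.
\end{enumerate}
\end{thmA}

The third assertion concerns those $\s$ for which the right-hand groups vanish. Theorem A says nothing new about rational homology spheres.

\begin{rmk}[Signs]
The Heegaard Floer orientation system is specified in Section~\ref{s3}. The sign of $U$ and the action of $H^1(M;\Z)$ on the Seiberg--Witten side are specified in Section~\ref{s4}. There remains the choice between the differentials $\partial$ and $(-1)^{\deg}\partial$ on that side. One of the two works for all $(M,\s)$ at once; I have not determined whether it is the one in \cite{KM}. The choice does not affect the groups or $U$. It exchanges the left and right actions of the exterior algebra.
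\end{rmk}

The proof passes through a third kind of object, called here a \emph{line}. This is a chain complex with an action of $H^1(M;\Z)$ whose homology is $\Z[U,U^{-1}]$. Each theory produces a line when its coefficients are fully twisted. Theorem~\ref{unique} says that a rule assigning lines to $3$-manifolds, if natural with respect to cup products, is determined by its value on $T^3$. Theorems~\ref{hfnat} and~\ref{swnat} establish this naturality in the two theories. The scheme is
\[
\begin{array}{ccc}
\text{Heegaard Floer line of } M & & \text{Seiberg--Witten line of } M\\
\updownarrow\ \text{\scriptsize bordism} & & \updownarrow\ \text{\scriptsize index theorem}\\
\text{Heegaard Floer line of } N & \simeq & \text{Seiberg--Witten line of } N,
\end{array}
\]
where $N$ is a connected sum of copies of $T^3$ and $S^1\times S^2$. The bottom equivalence comes from a finite group of symmetries. The Floer-theoretic results that are quoted are listed as Properties 1--6. None of them depends on a comparison of the two theories.

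Colin, Ghiggini and Honda \cite{CGH}, together with Taubes \cite{T}, give a second route to the comparison of the plus and hat versions. The closest antecedents of the present argument concern $\HF^\infty$ and $\HMbar$ separately. Ozsv\'ath and Szab\'o \cite{OS5} conjectured that the triple cup product controls $\HF^\infty$. Lidman \cite{L1,L2} computed this group modulo $2$ for torsion $\s$. The idea of passing by surgery to a model manifold is taken from his work, which draws on Cochran, Gerges and Orr \cite{CGO}. Kronheimer and Mrowka \cite[\S\S33--35]{KM} expressed $\HMbar$ in terms of a family of Dirac operators. Lin and Miller Eismeier \cite{LME} then computed it over $\Z$ for torsion $\s$, and transferred the answer to $\HF^\infty$ using the equivalence of the two theories. Their use of characteristic classes in the torsion-free cohomology of a torus is the model for Lemma~\ref{obs}. The result on $2$-handles used here is due to Behrens and Golla \cite{BG}, following \cite{OS3}. As far as I know, the symmetry argument and the resulting direct comparison over $\Z$ are new.

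\section{Lines and the cohomology ring of $M$}

This section is algebraic. Its first part defines the obstruction to an equivalence of lines, and its second part proves the uniqueness theorem.

\subsection{The obstruction}

Let $A=\Z[U,U^{-1}]$, with $U$ in degree $-2$. Let $H$ be a lattice, that is, a finitely generated free Abelian group, and put $H^\vee=\Hom(H,\Z)$. The element of the group ring $A[H]$ given by $h\in H$ is written $t^h$ and has degree zero.

A \emph{line over $H$} is a differential $\Z$-graded $A[H]$-module $L$ such that $H_*(L)\cong A$ as a graded $A$-module and $H$ acts trivially on $H_*(L)$. Morphisms are taken in the derived category, and $L\simeq L'$ denotes isomorphism there. A homomorphism $\varphi\colon G\to H$ gives a line $\varphi^*L$ over $G$ by restriction of scalars.

Let $L$ and $L'$ be lines, and replace $L$ by a semifree resolution. The group $H$ acts by conjugation on $\Hom_A(L,L')$. The cohomology of this complex is a copy of $A$ with trivial action, generated by an isomorphism $\iota\colon H_*(L)\to H_*(L')$ of degree zero. The hypercohomology spectral sequence is
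\begin{equation}\label{ss}
E_2=(\Lambda^*H^\vee\otimes A)\,\iota\ \Longrightarrow\ \Ext^*_{A[H]}(L,L').
\end{equation}
It has finitely many columns, and its edge map sends a morphism to the induced map on homology. Its differentials are linear, in the graded sense, over $\Lambda^*H^\vee\otimes A$. Since $A$ lies in even degrees, only $d_3,d_5,\dots$ can be nonzero.

If $\iota$ survives, set $o(L,L')=0$. Otherwise, let $d_{2j+1}$ be the first differential that is nonzero on $\iota$. By linearity all earlier differentials vanish, so $E_{2j+1}=E_2$. Define $o(L,L')$ by
\[
d_{2j+1}\iota=o(L,L')\,U^{-j}\iota,\qquad o(L,L')\in\Lambda^{2j+1}H^\vee,\quad j\geq1.
\]
This class is independent of the sign of $\iota$, and depends only on the equivalence classes of the two lines.

\begin{lemma}\label{obs}
Let $L$ and $L'$ be lines over $H$.
\begin{enumerate}
\item The following are equivalent: $o(L,L')=0$; $L\simeq L'$; some morphism $L\to L'$ is nonzero on homology.
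\item If $\varphi\colon G\to H$ satisfies $\varphi^*o(L,L')\neq0$, then $o(\varphi^*L,\varphi^*L')=\varphi^*o(L,L')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\iota$ survives, it is induced by a morphism, which is then an equivalence. An equivalence is nonzero on homology. If a morphism induces $n\iota$ with $n\ne0$, then $n\iota$ survives. Thus $n\,o(L,L')=0$, and $\Lambda^*H^\vee$ has no torsion. This proves (1). Restriction along $\varphi$ is a map of the spectral sequences \eqref{ss} that preserves $\iota$, which proves (2).
\end{proof}

Suppose now that $H=\Z^3$, with volume form $v$. Regard $A$ as a line with zero differential and trivial action, and define an integer $c(L)$ by $o(A,L)=c(L)v$. Let $L^\flat$ denote $L$ with the differential $x\mapsto(-1)^{\deg x}\partial x$.

\begin{lemma}\label{three}
Let $L$ and $L'$ be lines over $\Z^3$.
\begin{enumerate}
\item If $c(L)=c(L')$, then $L\simeq L'$.
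\item $c(L^\flat)=-c(L)$.
\item If the homology of $L\otimes^{\mathbb L}_{\Z[H]}\Z$ is $\Z^3$ in each degree, then $c(L)=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $d_3$ can be nonzero. The Leibniz rule for the composition pairing gives $o(A,L')=o(A,L)+o(L,L')$, whence (1).

For (2), choose signs with $\epsilon_{n-1}=(-1)^n\epsilon_n$. Then $\epsilon_{n-2}=-\epsilon_n$. Multiplication by $\epsilon_n$ in degree $n$ therefore identifies $L^\flat$ with the line obtained from $L$ by replacing $U$ with $-U$. This replacement changes the sign of $c$.

For (3), self-duality of the Koszul resolution shows that \eqref{ss} for the pair $(A,L)$ computes the stated homology, up to a shift. If $c(L)=0$, that homology has rank $4$ in each degree. Otherwise the last column contributes a subgroup $\Z/c(L)$.
\end{proof}

\subsection{Natural assignments}

Put $H_M=H^1(M;\Z)$, and define $d\in H_M^\vee$ and $\omega\in\Lambda^3H_M^\vee$ by
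\[
d(h)=\tfrac12\langle c_1(\s)\cup h,[M]\rangle,\qquad
\omega(h_1,h_2,h_3)=\langle h_1\cup h_2\cup h_3,[M]\rangle.
\]
Consider a rule that assigns to each $(M,\s)$ a line $L(M,\s)$ over $H_M$. Call it \emph{natural} if
\[
\varphi_0^*L(M_0,\s_0)\simeq\varphi_1^*L(M_1,\s_1)
\]
whenever $\varphi_i\colon G\to H_{M_i}$ are split injections with $\varphi_0^*d=\varphi_1^*d$ and $\varphi_0^*\omega=\varphi_1^*\omega$. Write $\s_0$ for the torsion $\spinc$ structure when the manifold is $T^3$.

\begin{theorem}\label{unique}
If $L$ and $L'$ are natural and $L(T^3,\s_0)\simeq L'(T^3,\s_0)$, then $L(M,\s)\simeq L'(M,\s)$ for every $(M,\s)$.
\end{theorem}

\begin{proof}
Let $b=b_1(M)$, and write $\omega=\sum_{i=1}^m a_i\wedge a_i'\wedge a_i''$ with all factors in $H_M^\vee$. Let
\[
N=\#^{b+1}(S^1\times S^2)\ \#\ \#^mT^3,\qquad H_N=\Z^b\oplus\Z\oplus(\Z^3)^m.
\]
Let $\tau$ be the coordinate on the middle summand, and let $v_i$ be the volume form of the $i$th copy of $\Z^3$. The triple cup product of $N$ is $\sum v_i$. Give $N$ the $\spinc$ structure with $d=\tau$. After identifying $H_M$ with $\Z^b$, define
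\[
\varphi(h)=\bigl(h,\ d(h),\ (a_i(h),a_i'(h),a_i''(h))_{i}\bigr)\in H_N.
\]
This split injection pulls the two forms of $N$ back to those of $M$. By naturality it suffices to prove that $o=o(L(N),L'(N))$ is zero.

Suppose it is not. An automorphism $g$ of $H_N$ preserving $\tau$ and $\sum v_i$ preserves both lines up to equivalence. Lemma~\ref{obs}(2) then gives $g^*o=o$. Expand $o$ in coordinate monomials and apply three kinds of automorphism.
\begin{itemize}
\item Changing the sign of a coordinate of $\Z^b$ shows that no monomial contains that coordinate.
\item Changing two signs in one copy of $\Z^3$ shows that a monomial contains all or none of the three coordinates of that copy.
\item Exchanging the $i$th and $k$th copies of $\Z^3$ negates every monomial containing $v_i\wedge v_k$, because these forms have odd degree. Hence no such monomial occurs.
\end{itemize}
The remaining monomials are $1$, $\tau$, $v_i$ and $\tau\wedge v_i$. As $o$ has odd degree at least $3$, it equals $\sum n_iv_i$, with some $n_i\neq0$.

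Restrict to that copy of $\Z^3$. By naturality the two lines become $L(T^3,\s_0)$ and $L'(T^3,\s_0)$. By Lemma~\ref{obs}(2) their obstruction is $n_iv\neq0$. This contradicts the hypothesis.
\end{proof}

\section{Heegaard Floer homology of $M$ and its line}\label{s3}

The first subsection defines the Heegaard Floer line and shows that it does not depend on $\s$. The second proves that it is natural.

\subsection{The twisted complex}

Take a strongly $\s$-admissible Heegaard diagram of genus greater than $2$, with basepoint $z$, and fix an intersection point $x_0$ representing $\s$. The fully twisted complex $\underline{\mathrm{CF}}^\infty(M,\s)$ is freely generated by pairs $(x,\psi)$ with $\psi\in\pi_2(x_0,x)$. Such a pair has degree $-\mu(\psi)$ up to an overall constant, and
\begin{equation}\label{cf}
\partial(x,\psi)=\sum_{y}\ \sum_{\substack{\phi\in\pi_2(x,y)\\ \mu(\phi)=1}}\#\widehat{\mathcal M}(\phi)\,(y,\psi*\phi).
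\end{equation}
The group $\pi_2(x_0,x_0)\cong\Z\oplus H_M$ acts freely on the generators. The class $S$ of the whole Heegaard surface acts as $U$. The periodic class $P_h$ associated to $h\in H_M$ has $n_z(P_h)=0$ and $\mu(P_h)=2d(h)$; write $e^h$ for its action. Setting every $e^h$ equal to $1$ recovers the untwisted complex. The operators
\begin{equation}\label{untwist}
t^h=e^hU^{-d(h)}
\end{equation}
have degree zero and make $\underline{\mathrm{CF}}^\infty(M,\s)$ an $A[H_M]$-module.

\begin{property}[{\cite[\S8 and Theorem 10.12]{OS2}}]\label{P1}
Heegaard moves induce equivalences of the fully twisted complexes, linear over $U$ and the operators $e^h$. Equivalence classes of orientation systems form a torsor over $\Hom(H_M,\{\pm1\})$, which acts by twisting these operators. For torsion $\s$, exactly one class makes the homology isomorphic to $A$ with trivial $H_M$-action.
\end{property}

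\begin{lemma}\label{base}
For every $\s$, exactly one class of orientation systems makes $\underline{\mathrm{CF}}^\infty(M,\s)$ a line, after a shift of grading. This line is independent of $\s$ up to equivalence.
\end{lemma}

\begin{proof}
Neither \eqref{cf} nor the notion of an orientation system refers to $z$. Nor do the actions of $U$ and $t^h$: the latter is the action of the unique class of index zero that maps to $h$ in $\pi_2(x_0,x_0)/\Z S=H_M$.

Strong admissibility is also independent of the basepoint, once the class of $x_0$ is fixed. By \cite[Definition 4.10]{OS1}, it requires each nonzero $P_h$ with $d(h)\geq0$ to have a coefficient greater than $d(h)$. Equivalently, each nonzero class $P_h-d(h)S$ of index zero has coefficients of both signs.

Now let $\s'$ be any torsion $\spinc$ structure. Choose a doubly pointed diagram for a knot dual to $\s'-\s$, oriented so that the points representing $\s$ for $z$ represent $\s'$ for the second basepoint $w$. The windings in \cite[\S5]{OS1} that realize $\s$ and achieve strong admissibility can be performed away from $z$ and $w$. Choose almost complex structures that are standard near both basepoints. The complexes for $(z,\s)$ and $(w,\s')$ are then the same $A[H_M]$-module, and Property~\ref{P1} applies.
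\end{proof}

This orientation system is used from now on, and the line is denoted by $\LHF(M)$. The observation that changing the basepoint changes $\s$ but not this complex is a familiar one in the subject.

\subsection{Handles}

\begin{property}[{\cite[\S4.1]{BG}}]\label{P2}
Let $V$ be the cobordism from $M'$ to $M''$ given by a $2$-handle attached along a knot that is torsion in $H_1(M';\Z)$. Suppose that $b_2^+(V)=0$, and give $V$ a $\spinc$ structure with torsion restrictions to both ends. Then the cobordism map of \cite{OS4} is a homogeneous chain map between the fully twisted complexes, linear over $A[H^1(V;\Z)]$, and it induces an isomorphism on their homology.
\end{property}

Only the nonvanishing of the induced map is needed. See also \cite[Proposition 2.4]{LR} for the case of a null-homologous knot with framing zero, modulo $2$.

\begin{lemma}\label{twohandle}
For any $2$-handle cobordism $V$ from $M'$ to $M''$, the pullbacks of $\LHF(M')$ and $\LHF(M'')$ to $H^1(V;\Z)$ are equivalent.
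\end{lemma}

\begin{proof}
With its orientation reversed, $V$ is a $2$-handle cobordism from $M''$ to $M'$, attached along the dual knot. So either end may be taken as the incoming one.

Let $E$ be the common exterior of the two knots. The kernel of $H_1(\partial E;\Q)\to H_1(E;\Q)$ is one-dimensional, and each knot is torsion exactly when its meridian lies outside this kernel. The two meridians are independent, so at least one knot is torsion. If exactly one is, start at its end. Then $H_2(V;\Q)$ comes from the other end, and the intersection form vanishes. If both are, start at an end for which $b_2^+(V)=0$; this is possible since $b_2^++b_2^-\leq1$. We may thus assume the topological hypotheses of Property~\ref{P2}.

Choose a torsion $\spinc$ structure on $M''$. It extends over $V$ because $H^3(V,M'';\Z)=0$. Every class in $H_2(M';\Z)$ has zero intersection with the attaching knot, so it is carried by $E\subset M''$. The restriction to $M'$ is therefore torsion too.

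Property~\ref{P2} now gives a map of lines that is nonzero on homology. Its degree is even, so a power of $U$ makes the degree zero. Apply Lemmas~\ref{obs}(1) and~\ref{base}.
\end{proof}

\begin{theorem}\label{hfnat}
The assignment $\LHF$ is natural.
\end{theorem}

\begin{proof}
Let $\varphi_i\colon G\to H_{M_i}$ be split injections with $\varphi_0^*\omega=\varphi_1^*\omega$. They are induced by maps from $M_i$ to the torus $T$ with $H^1(T;\Z)=G$. The image of $[M_i]$ in $H_3(T;\Z)=\Lambda^3G^\vee$ is $\varphi_i^*\omega$. Since the oriented bordism groups $\Omega_1$, $\Omega_2$ and $\Omega_3$ vanish, $\Omega_3(T)=H_3(T;\Z)$. Hence there is a connected oriented cobordism $W$ from $M_0$ to $M_1$ and a homomorphism $G\to H^1(W;\Z)$ extending both $\varphi_i$.

Decompose $W$ into $1$-, $2$- and $3$-handles, in this order. Pull back the line of each intermediate level to $G$. It suffices to show that no handle changes this pullback. Lemma~\ref{twohandle} deals with the $2$-handles.

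A $1$-handle changes a level $M'$ into $M''=M'\#(S^1\times S^2)$. The map from $G$ to $H_{M''}=H_{M'}\oplus\Z$ has the form $(\varphi,\lambda)$, where $\varphi$ is the map for $M'$. By induction from $M_0$, the map $\varphi$ is a split injection. So there is $\gamma\in H_1(M';\Z)$ with $\langle\varphi(g),\gamma\rangle=-\lambda(g)$ for all $g\in G$.

Choose a knot in $M''$ that runs once over the handle and represents $\gamma+[S^1\times\mathrm{pt}]$. A $2$-handle attached along it cancels the $1$-handle. The classes coming from $G$ vanish on the knot, so they extend over this $2$-handle. The union of the two elementary cobordisms is $M'\times[0,1]$, so the extension restricts to $\varphi$ on the far end. Lemma~\ref{twohandle} gives $(\varphi,\lambda)^*\LHF(M'')\simeq\varphi^*\LHF(M')$.

The $3$-handles are $1$-handles when $W$ is read from $M_1$, and the same argument applies to them.
\end{proof}

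\section{Seiberg--Witten Floer homology of $M$ and its line}\label{s4}

The first subsection attaches a line to a family of self-adjoint operators over a torus. The second applies this to the Dirac operators on $M$.

\subsection{Coupled Morse complexes}

Let $T_H=(H\otimes\mathbb R)/H$. Let $\D$ be a family of self-adjoint operators over $T_H$ of the kind considered in \cite[\S33]{KM}; families of Dirac operators are examples. It has a class $[\D]\in K^1(T_H)$. Choose a Morse--Smale function on $T_H$ and perturb $\D$ generically.

The \emph{coupled Morse complex}, formed on the universal cover, has a generator for each critical point $q$ in $H\otimes\mathbb R$ and each eigenvalue of $\D_q$. Its differential counts downward gradient lines $\gamma$ together with nonzero solutions of
\begin{equation}\label{coupled}
\nabla_s\psi+\D_{\gamma(s)}\psi=0,
\end{equation}
taken modulo $\mathbb C^*$, whose asymptotics are prescribed by the two eigenvalues. Deck transformations $e^h$ act freely on this complex. The chain map $U$ is the cap product with the hyperplane class of the projectivized Hilbert bundle, and it commutes with them.

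\begin{property}[{\cite[\S33]{KM}}]\label{P3}
The coupled Morse complex depends only on $[\D]$, up to $\Z[H]$-linear chain homotopy equivalences that commute with $U$ up to $\Z[H]$-linear homotopy.
\end{property}

These equivalences and homotopies count trajectories, so they are defined with any local coefficients, and in particular on the universal cover. They yield isomorphisms in the derived category of $\Z[H][U]$-modules. Indeed, such a module $C$ is resolved by the cone of $U\otimes1-1\otimes U$ on $\Z[U]\otimes C$, and a chain map together with its homotopy defines a module map out of this cone.

\begin{lemma}\label{morse}
There is a homomorphism $\delta\colon H\to\Z$, given by spectral flow, such that the operators $t^h=e^hU^{-\delta(h)}$ make the coupled Morse complex a line $L(\D)$. If $\varphi\colon G\to H$ is a split injection, then $L(\varphi^*\D)\simeq\varphi^*L(\D)$.
\end{lemma}

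\begin{proof}
On the universal cover, use spectral flow to number the eigenvalues at all critical points consistently by integers $k$. The generator $(q,k)$ has degree $\operatorname{ind}(q)+2k$. Filter the complex by $\operatorname{ind}(q)$; this filtration is finite.

Constant paths $\gamma$ do not contribute to the differential, for reasons of parity. A contribution that lowers $\operatorname{ind}(q)$ by one preserves $k$. It lies over an isolated gradient line, along which \eqref{coupled} has one complex line of solutions with the required asymptotics. This line is counted with the sign of the gradient line. The first differential of the filtration is thus the Morse differential of $H\otimes\mathbb R$, for each $k$. The homology is consequently one copy of $\Z$ for each $k$, represented by $(q,k)$ for any local minimum $q$.

The part of $U$ preserving $\operatorname{ind}(q)$ evaluates the hyperplane class on the projective line spanned by two consecutive eigenvectors. It sends $(q,k)$ to $(q,k-1)$. Hence $U$ is invertible on the complex, and the homology is $A$. The transformation $e^h$ carries local minima to local minima and lowers $k$ by an integer $\delta(h)$, which is the spectral flow around $h$ up to a fixed sign. It therefore acts on homology as $U^{\delta(h)}$. This proves the first assertion.

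For the second, write $H=G\oplus G'$. Use a product metric and a sum of Morse functions on $T_G\times T_{G'}$, the second function having a minimum at $0$. Gradient lines starting on $T_G\times\{0\}$ stay there. Along them the normal part of the linearized equation is invertible. Regular data on this subtorus therefore remain regular in $T_H$, and can be extended generically.

The generators over $(G\otimes\mathbb R)\times\{0\}$ now span a subcomplex preserved by $G$ and $U$, and this subcomplex is $L(\varphi^*\D)$. Its inclusion takes local minima to local minima, so it is an isomorphism on homology.
\end{proof}

\subsection{The Dirac family}

For the balanced perturbation, the reducible solutions of the Seiberg--Witten equations on $(M,\s)$ form a copy of $T_{H_M}$ modulo gauge. They parametrize a family $\D_{M,\s}$ of Dirac operators.

\begin{property}[{\cite[\S35.1, in particular Theorems 35.1.1 and 35.1.6]{KM}}]\label{P4}
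The complex defining $\HMbar(M,\s,c_b)$, with its local coefficients and cap products, is equivalent to the coupled Morse complex of $\D_{M,\s}$.
\end{property}

Let $\Omega\in H^1(M;\Z)\otimes H^1(T_{H_M};\Z)$ be the first Chern class of the Poincar\'e bundle, normalized at a point of $M$. The index theorem for families gives
\begin{equation}\label{index}
\operatorname{ch}[\D_{M,\s}]=\pm\int_M e^{c_1(\s)/2+\Omega}=\pm d\pm\omega,
\end{equation}
with signs independent of $(M,\s)$. In particular $\delta=\pm d$. Choose the universal sign in the identification of the deck group with $H_M$ so that $\delta=d$. Then \eqref{untwist} holds in both theories. Put $\LSW(M,\s)=L(\D_{M,\s})$.

\begin{theorem}\label{swnat}
The assignments $\LSW$ and $\LSW^\flat$ are natural.
\end{theorem}

\begin{proof}
Let $\varphi_0$ and $\varphi_1$ be as in the definition of naturality. By \eqref{index}, the two Dirac families pull back to families over $T_G$ with the same Chern character. The group $K^1(T_G)$ has no torsion, so these families have the same class. Property~\ref{P3} and Lemma~\ref{morse} give the required equivalence. The operation $L\mapsto L^\flat$ preserves equivalences and commutes with pullback.
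\end{proof}

\section{Heegaard Floer homology of $M$ and Seiberg--Witten Floer homology of $M$}

This section first identifies the two lines, which gives the middle arrow of \eqref{ladder}. It then constructs the outer arrows.

\subsection{The middle arrow}

\begin{property}[{\cite[Proposition 1.9]{OS3}, \cite[\S37]{KM}}]\label{P5}
Both $\HF^\infty(T^3,\s_0)$ and $\HMbar(T^3,\s_0)$ are isomorphic to $\Z^3$ in each degree.
\end{property}

\begin{theorem}\label{middle}
For every $(M,\s)$, the groups $\HF^\infty(M,\s)$ and $\HMbar(M,\s,c_b)$ are isomorphic as relatively graded $R$-modules.
\end{theorem}

\begin{proof}
In either theory the untwisted complex is the tensor product of the line with $\Z$, over the group ring generated by the operators $e^h$. The line is free over this ring, and every finitely generated module over the ring has a finite free resolution. Tensor products with such modules therefore agree with derived tensor products, and are preserved by equivalences.

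By Property~\ref{P5} and Lemma~\ref{three}(3), both lines of $(T^3,\s_0)$ have $c=\pm1$. If these signs differ, replace $\LSW$ by $\LSW^\flat$ for all manifolds. This is the choice of differential described in the introduction. By Lemma~\ref{three}, the two lines of $(T^3,\s_0)$ are now equivalent. Theorems~\ref{unique}, \ref{hfnat} and~\ref{swnat} give
\[
\LHF(M)\simeq\LSW(M,\s)
\]
for all $(M,\s)$. By \eqref{untwist}, this equivalence respects the operators $e^h$. Setting them equal to $1$ gives an isomorphism of the untwisted groups. It commutes with $U$ and preserves the grading modulo $2d(H_M)$, which is the relative grading of both theories.

In each theory, $\gamma\in H_1(M;\Z)/\mathrm{tor}$ acts by counting the trajectories in the differential, weighted by a $1$-cocycle representing $\gamma\in\Hom(H_M,\Z)$. This operator is the connecting homomorphism for the coefficient sequence
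\[
0\to\Z\to\Z[\varepsilon]/(\varepsilon^2)\to\Z\to0,
\qquad e^h\text{ acting as }1+\langle h,\gamma\rangle\varepsilon.
\]
Connecting homomorphisms are natural for equivalences of lines, so the isomorphism is $R$-linear.
\end{proof}

\subsection{The outer arrows}

Write the two rows of \eqref{ladder} as
\[
X^-\xrightarrow{p}X^\infty\xrightarrow{i}X^+\xrightarrow{j}X^-,
\qquad
Y^-\xrightarrow{p}Y^\infty\xrightarrow{i}Y^+\xrightarrow{j}Y^-.
\]
As usual, signs and grading shifts are arranged so that $p$ and $i$ are $R$-linear of degree zero.

\begin{property}[{\cite[\S2]{OS2}, \cite[\S\S3.1, 22, 31.1]{KM}}]\label{P6}
Each element of $X^+$ or $Y^+$ is annihilated by a power of $U$, and both groups vanish for all but finitely many $\s$. The module $X^-$ is finitely generated over $\Z[U]$, and so is $Y^-$ when $\s$ is torsion. When $\s$ is not torsion, $Y^+$ agrees with the unperturbed group and is finitely generated over $\Z$.
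\end{property}

The module $Y^-$ is finitely generated in the nontorsion case as well. To see this, choose $h$ with $d(h)\ne0$. The Koszul resolution gives $Y^\infty$ a finite filtration whose quotients are finitely generated over $A/(U^{d(h)}-1)$. Thus $Y^\infty$ is finitely generated over $\Z$, and by exactness so is $Y^-$.

It follows that in each row $p$ is localization at $U$. Its kernel, the reduced group, is isomorphic to the cokernel of $i$. This group is finitely generated over $\Z[U]$ and annihilated by a power of $U$, so it is finitely generated over $\Z$.

\begin{proof}[Proof of Theorem A]
Let $f\colon X^\infty\to Y^\infty$ be the isomorphism of Theorem~\ref{middle}. Put $P=p(X^-)$ and $Q=p(Y^-)$. Since $P$ is finitely generated, we may multiply $f$ by a power of $U$ so that $f(P)\subset Q$. Choose $n$ so that $U^n$ annihilates both reduced groups. Define
\begin{align*}
f^\infty&=U^nf,\\
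f^-(x)&=U^ny &&\text{for any $y\in Y^-$ with } p(y)=f(p(x)),\\
f^+(x)&=i(f(u)) &&\text{for any $u\in X^\infty$ with } i(u)=U^nx.
\end{align*}
The element $y$ is unique up to $\ker p$, which $U^n$ annihilates. The element $u$ exists because $j(U^nx)=0$. It is unique up to $P$, and $i(f(P))=0$. So the maps are well defined, and hence $R$-linear and homogeneous of a common degree.

The definitions give $pf^-=f^\infty p$ and $f^+i=if^\infty$. Both $f^-j$ and $jf^+$ are zero. Thus \eqref{ladder} commutes, and (1) holds.

The kernel of $f^-$ is the reduced group of the top row, and the cokernel of $f^+$ is that of the bottom row. The cokernel of $f^-$ is a finitely generated $\Z[U]$-module that vanishes when $U$ is inverted. So is
\[
\ker f^+\cap\im i\cong(f^\infty)^{-1}(Q)/P.
\]
The quotient of $\ker f^+$ by this submodule embeds in $X^+/\im i$. All these groups are therefore finitely generated over $\Z$ and annihilated by a power of $U$. This proves (2).

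For all but finitely many $\s$, both $X^+$ and $Y^+$ vanish. Then both maps $p$ are isomorphisms, and so is $f^-=p^{-1}f^\infty p$. This proves (3).
\end{proof}

\begin{rmk}
The full theorem of \cite{KLT} requires in addition that the reduced groups be isomorphic and that the images of the two maps $p$ correspond, compatibly with the module extensions. None of this is proved here. Lemma~\ref{obs} depends on the twisted homology being a single copy of $A$, and Theorem~\ref{hfnat} depends on invariance under bordism. Both fail before $U$ is inverted.
\end{rmk}

\end{document}
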